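# Capacity of Cooperative Wireless Device-to-Device Caching Networks with Arbitrary Popularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an extended wireless device-to-device (D2D) caching network of $n$ nodes with path loss exponent $2<\alpha<3$, the range in which distributed MIMO cooperation outperforms multihop. Its capacity has been characterized only for Zipf popularity, and only up to a factor $n^{\epsilon}$. We treat every popularity distribution, library size and cache size. For *layered* schemes, which run arbitrary coded caching and network coding over an arbitrary cooperative physical layer, we determine the per-node capacity within a constant factor. Under mild conditions on the cache size $L_C$, it is $\Theta\big((L_C/L_{\rm eff})^{\alpha/2-1}\big)$, where $L_{\rm eff}$ is the exponential of the Rényi entropy of order $2/\alpha$ of the popularity. Among *all* schemes, the same throughput is optimal within $O(\log n)$ for every popularity, and within a constant for every Zipf exponent other than $\alpha/2$. The main tool is an energy-distance law for Gaussian networks: the unicast rates, weighted by distance to the power $\alpha-2$, sum to $O(n)$. This law is stronger than the cut-set bound by a factor of order $\log n$.

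## I. Introduction

Much of the load on wireless networks comes from repeated requests for the same files. If devices store parts of these files in advance, requests can be served locally over D2D links. The resulting throughput depends on the popularity of the files and on how well the devices cooperate. When $\alpha<3$, cooperation changes it by a polynomial factor. Liu, Lau and Caire [1] found the scaling exponent for Zipf popularity and left general popularity open. This paper treats all popularity distributions in this range of $\alpha$, at the precision of constant factors.

### A. Related Work

*1) Capacity scaling without caches.* The study of scaling laws began with [2]. Özgür, Lévêque and Tse [3] showed that an extended network with $2<\alpha<3$ has per-node capacity $n^{1-\alpha/2\pm\epsilon}$, achieved by hierarchical cooperation. Refinements of the scheme [4]–[6] retain an unbounded overhead. Niesen, Gupta and Shah [7] described the capacity region for balanced traffic, with an $n^{o(1)}$ loss in the inner bound and an $O(\log^6 n)$ loss in the outer bound. Bounds on distance-weighted sum rates for larger $\alpha$ appear in [8], [9].

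*2) Capacity scaling with caches.* For multihop routing, Gitzenis, Paschos and Tassiulas [10] showed that a file of popularity $p_l$ should be replicated in proportion to $p_l^{2/3}$. Random networks were treated in [11], [12], the latter with constant gaps for Mandelbrot-Zipf popularity. These converses assume multihop delivery. Niesen, Shah and Wornell [13] gave a tree-based inner bound for a given placement, and a matching outer bound for $\alpha>6$. Hierarchical cooperation was combined with optimized placement in [1] and [14]. The closest work is [1], whose hierarchical placement and tree delivery we adopt.

*3) Coded and physical layer caching.* Caches also enable coded multicasting [15], [16] and cooperative transmission [17]. A converse for all schemes has to allow both, as well as coding across files in the placement.

### B. Contributions

| | Popularity | Schemes covered by the converse | Gap |
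|---|---|---|---|
| [1] | Zipf | independent messages for different users | $n^{\epsilon}$ |
| Theorem 3 | arbitrary | layered | constant |
| Theorem 4 | arbitrary | all | $O(\log n)$ |
| Corollary 2 | Zipf, $\tau\neq\alpha/2$ | all | constant |

*Table I. Capacity results for extended caching networks with $2<\alpha<3$.*

- **Capacity for arbitrary popularity.** The layered capacity is $\Theta(1/\Phi)$, where $\Phi$ is the value of an explicit convex program. The constants do not depend on the network size, the library, the cache size or the popularity.
- **A converse for all schemes.** It allows coded placement, coded multicasting, beamforming from caches and noncausal channel knowledge.
- **An energy-distance law.** A cut-set bound can count the same transmit energy once at every distance scale. We show that different scales use orthogonal components of the transmitted signal, so that their energy costs add.
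- **Cooperation with constant overhead.** A choice of cluster sizes and powers removes the $n^{\epsilon}$ loss from the scheme of [1]. It needs channel knowledge only at receivers.

For non-layered schemes we do not close the gap for every popularity. A factor of at most $O(\log n)$ remains when many distance scales contribute comparably to $\Phi$.

### C. Paper Organization

Section II gives the model. Sections III and IV describe the scheme. Section V states the capacity results, and Section VI proves the converses. Section VII concludes.

## II. System Model

### A. Wireless D2D Caching Networks

The $n=4^M$ nodes form the grid $V=\{0,\dots,2^M-1\}^2$, where $M\ge1$. The Euclidean distance between $u$ and $v$ is $r_{u,v}$. A *level-$m$ cluster* is one of the $4^{M-m}$ dyadic squares of $4^m$ nodes.

The library consists of independent uniform files $W_1,\dots,W_L$ with popularities $p_1\ge\dots\ge p_L>0$. Each file has $J$ segments of $F$ bits. Node $i$ caches an arbitrary function $B_i$ of the library, of at most $L_CJF$ bits, where $L/n\le L_C<L$.

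Requests arrive in $J$ rounds. In round $j$, each node independently chooses file $l$ with probability $p_l$ and requests its $j$-th segment. The requests $\mathbf d$ are revealed to all nodes after the placement, and are served jointly in $T$ slots. The case $J=1$ is the usual one-shot model. Larger $J$ allows loads to be averaged over requests, as in the long-run throughput of [1].

A per-node throughput $R$ is *achievable* if there are schemes with $T\to\infty$ and $JF\ge RT$ whose probability of any decoding error tends to zero. The *capacity* $R^\star$ is the supremum of achievable throughputs. Nodes may share randomness that is independent of the library, the requests and the channel. All information quantities below are conditioned on it.

### B. Wireless Channel Model

In slot $t$, node $i$ receives

$$Y_i[t]=\sum_{u\ne i}h_{i,u}[t]X_u[t]+Z_i[t],\qquad h_{i,u}[t]=r_{i,u}^{-\alpha/2}e^{\sqrt{-1}\,\theta_{i,u}[t]} .$$

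The phases are i.i.d. uniform over $i,u,t$, and the noises are i.i.d. $\mathcal{CN}(0,1)$. Each node obeys $\sum_t\mathbb E|X_u[t]|^2\le PT$. In the converses, $X_u[t]$ may depend on $B_u$, $\mathbf d$, the past outputs of $u$, and the entire fading sequence $\mathbf H$.

Throughout, $2<\alpha<3$ and

$$\gamma=\alpha/2-1\in(0,1/2).$$

The positive constants $c,K$ depend only on $\alpha$ and $P$, and may change from line to line. We write $f\asymp g$ if $cg\le f\le Kg$.

### C. Layered Schemes

The *unicast capacity region* $\Lambda$ is the set of rate matrices $(\lambda_{u,v})$ at which independent messages can be delivered reliably, using any form of relaying and cooperation.

A *layered scheme* picks $\lambda\in\Lambda$ and replaces the channel by noiseless links, where link $(u,v)$ carries at most $T\lambda_{u,v}$ bits. It then runs an arbitrary protocol over these links, on a schedule that may depend on $\mathbf d$. Coded placement, duplication and interactive network coding are all allowed. The restriction is that the physical layer carries unicast messages without looking at the caches. The schemes of [1], [10], [11], [13] are layered. We write $R^\star_{\rm lay}$ for the supremum of layered throughputs.

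## III. Hierarchical Cooperation with Constant Overhead

In a *level-$m$ exchange of size $b$*, every node delivers $4^{-m}b$ bits to each other node of its level-$m$ cluster, in all clusters at once. Let $T_m$ be the infimum of the number of slots per unit of $b$ needed for vanishing error as $b\to\infty$, under the power constraint. Shared random pads make the messages uniform and independent, so an exchange can carry arbitrary data.

**Lemma 1 (Cost of an exchange).** *$T_m\le K4^{m\gamma}$, using channel knowledge only at receivers.*

The proof is in Appendix A. It uses the multiple-access form [4] of the scheme of [3], with a constant ratio between consecutive cluster sizes and a separate burst power at each stage. Each stage multiplies the traffic by a constant, but shortens the distances enough to lower the total energy.

## IV. Cache Content Placement and Delivery

### A. Hierarchical Cache Content Placement

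Identify the library with the interval $(0,L]$, with file $l$ occupying $(l-1,l]$, and put $p(z)=p_{\lceil z\rceil}$. A *profile* is a real sequence $0=s_{-1}\le s_0\le\dots\le s_M=L$ satisfying

$$\sum_{m=0}^M4^{-m}(s_m-s_{m-1})=\frac34\sum_{m<M}4^{-m}s_m+\frac Ln\le L_C. \tag{1}$$

The part $(s_{m-1},s_m]$ of the library is spread evenly over the nodes of every level-$m$ cluster, in the same way for each segment index. By (1), this fits in the caches. Define

$$e_m(s)=\int_s^L\min\{p(z),4^{-m}\}\,dz .$$

Up to a constant, $e_m(s_m)$ is the traffic per node that must enter a level-$m$ cluster. The minimum reflects that a segment requested several times in a cluster needs to enter it only once. Minimizing over profiles, set

$$\Phi=\min_{\mathbf s}\sum_{m<M}4^{m\gamma}e_m(s_m),\qquad \Psi=\min_{\mathbf s}\max_{m<M}4^{m\gamma}e_m(s_m). \tag{2}$$

Both are convex programs in $M$ variables, and $0<\Psi\le\Phi\le M\Psi$.

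### B. Content Delivery

**Theorem 1 (Achievable throughput).** *Both $R^\star$ and $R^\star_{\rm lay}$ are at least $c/\Phi$.*

*Proof.* Use a profile attaining $\Phi$, and run steps $m=M-1,\dots,0$. The following holds before step $m$: for each level-$(m+1)$ cluster $C^+$ and each segment requested in it, the part of the segment beyond $s_m$ is spread evenly over $C^+$.

In step $m$, consider each level-$m$ cluster $C\subset C^+$ and each segment requested in $C$. Every node of $C^+$ passes its share to the node with the same relative position in $C$. Together with the placement, this restores the property for the next step. After step $0$, all requests are served.

The expected volume gathered in $C$ per round is

$$F\int_{s_m}^L\big(1-(1-p(z))^{4^m}\big)dz\le F4^me_m(s_m).$$

Let $J,F\to\infty$. By the law of large numbers, with probability tending to one every node sends and receives at most $b_m=JF(e_m(s_m)+o(1))$ bits in step $m$. Cut each message into $4^{m+1}$ equal pieces and relay one piece through each node of $C^+$, as in [18]. Two level-$(m+1)$ exchanges of size $b_m$ then suffice. By Lemma 1, the total time is at most $KJF(\Phi+o(1))$. The scheme is layered, with $\lambda$ obtained by time sharing among the exchanges. ∎

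### C. Cache Content Placement Optimization

Let $Z(x,y)=\int_x^{\min(y,L)}p(z)^{2/\alpha}dz$.

**Theorem 2 (Closed-form bounds).** *If $L_C\ge1$ and $L\le nL_C/2$, then*

$$c\,Z(L_C,L)^{\alpha/2}\le L_C^{\gamma}\,\Phi\le K\,Z(L_C/4,L)^{\alpha/2},\qquad L_C^\gamma\,\Psi\ge c\sup_{L_C\le x<L}Z(x,2x)^{\alpha/2}.$$

The proof is in Appendix B. Apart from truncation, the placement behind the upper bound stores a fraction of file $l$ proportional to $p_l^{2/\alpha}$. This is the cooperative counterpart of the rule of [10].

## V. Capacity Scaling Laws

### A. Main Results

**Theorem 3 (Layered capacity).** *For every $n$, $L$, $L_C$ and popularity distribution,*

$$R^\star_{\rm lay}\asymp1/\Phi .$$

**Theorem 4 (All schemes).** *For every $n$, $L$, $L_C$ and popularity distribution,*

$$c/\Phi\le R^\star\le K/\Psi\le K(\log_4n)/\Phi .$$

By Theorem 2, under its hypotheses, $R^\star\asymp1/\Phi$ whenever one octave $[x,2x]$ of ranks above $L_C$ carries a fixed fraction of $Z(L_C/4,L)$.

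**Corollary 1 (Effective library size).** *Let $L_{\rm eff}=\big(\sum_lp_l^{2/\alpha}\big)^{\alpha/(\alpha-2)}$, the exponential of the Rényi entropy of order $2/\alpha$. If $1\le L_C\le L_{\rm eff}/2$ and $L\le nL_C/2$, then*

$$R^\star_{\rm lay}\asymp\left(L_C/L_{\rm eff}\right)^{\alpha/2-1}.$$

*Proof.* We have $Z(0,L)=L_{\rm eff}^{1-2/\alpha}$, and Hölder's inequality gives $Z(0,L_C)\le L_C^{1-2/\alpha}$. Hence $Z(L_C,L)\asymp Z(0,L)$. Apply Theorems 2 and 3. ∎

**Corollary 2 (Zipf popularity).** *Let $p_l\propto l^{-\tau}$ with $\tau\ge0$, and let $1\le L_C\le L/2$ and $L\le nL_C/2$. With constants that also depend on $\tau$,*

$$R^\star\asymp R^\star_{\rm lay}\asymp\begin{cases}(L_C/L)^{\gamma},&\tau<1,\\ (L_C/L)^{\gamma}\log L,&\tau=1,\\ L_C^{\gamma}L^{\tau-\alpha/2},&1<\tau<\alpha/2,\\ L_C^{\tau-1},&\tau>\alpha/2.\end{cases}$$

*For $\tau=\alpha/2$, we have $R^\star_{\rm lay}\asymp L_C^\gamma/\log^{\alpha/2}(L/L_C)$.*

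*Proof.* For $z\ge1/4$ we have $p(z)\asymp z^{-\tau}/\sum_ll^{-\tau}$. The integral $Z(L_C/4,L)$ is therefore of the order of its part on $[L/2,L]$ if $\tau<\alpha/2$, and of its part on $[L_C,2L_C]$ if $\tau>\alpha/2$. If $\tau=\alpha/2$, both it and $Z(L_C,L)$ are of order $\log(L/L_C)$. Apply Theorems 2–4. ∎

### B. The Energy-Distance Law

The converse of Theorem 3 rests on the following statement about networks without caches.

**Theorem 5 (Energy-distance law).** *Every $\lambda\in\Lambda$ satisfies*

$$\sum_{u\ne v}\lambda_{u,v}\,r_{u,v}^{\alpha-2}\le Kn .$$

Lemma 1 shows that this is tight at each distance scale, and time sharing shows that it is tight for every mixture of scales.

**Remark 1.** Theorem 5 does not follow from the cut-set bound. Let $\mathbf G$ be the channel matrix across any cut, let $g=\operatorname{tr}\mathbf G\mathbf G^*$, and let $A=\sum_{z\in\mathbb Z^2\setminus\{0\}}|z|^{-\alpha}$. Independence of the phases gives $\mathbb E\operatorname{tr}(\mathbf G\mathbf G^*)^2\le2Ag$. Since $\ln(1+x)\ge x-x^2/2$, independent Gaussian inputs of power $\epsilon=\min\{P,1/(2A)\}$ give a cut value of at least $\epsilon g/2$. Thus $\lambda_{u,v}=\epsilon r_{u,v}^{-\alpha}/2$ satisfies every cut-set inequality, although its weighted sum is of order $n\log n$.

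## VI. Converse Proof

We use two geometric sums, which hold for $r\ge1$ and any fixed $\eta>\gamma$:

$$\sum_{m\ge0}4^{m\gamma}\min\{1,2r2^{-m}\}\le Kr^{2\gamma},\qquad \sum_{k\ge0}2^{-k\gamma}\min\{1,2^{(k+3-m)\eta}\}\le K2^{-m\gamma}. \tag{3}$$

The first uses $2\gamma<1$. It will be combined with the fact that a uniformly chosen square of side $2^m$ containing a given node misses another node at distance $r$ with probability at most $\min\{1,2r2^{-m}\}$.

### A. Coded Placement

Let $\mathcal S_m$ be the family of the $n$ cyclic translates of a level-$m$ cluster in $V\cong\mathbb Z_{2^M}^2$, counted with multiplicity. For $C\in\mathcal S_m$, let $B_C$ denote its caches and $W(C)$ the segments requested in it.

The next lemma finds one profile that accounts for a coded placement at all levels together, with no extra memory. Its telescoping step follows converses for multilevel diversity coding [19] and multilevel caching [20].

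**Lemma 2.** *For any sequence of schemes with positive throughput and vanishing error, layered or not, there are a profile $\mathbf s$ and a subsequence along which, for all $m<M$,*

$$\frac1n\sum_{C\in\mathcal S_m}H\big(W(C)\mid B_C,\mathbf d\big)\ge\Big(\tfrac13\,4^me_m(s_m)-o(1)\Big)JF .$$

*Proof.* Pass to a subsequence along which the following bounded quantities converge:

$$x_{m,l}=\lim\frac1{nJF}\sum_{C\in\mathcal S_m}H(W_l\mid B_C,W_{<l}),\qquad f_m(y)=\lim\frac{4^{-m}}{nJF}\sum_{C\in\mathcal S_m}H(B_C\mid W_{\le y}).$$

Larger squares contain smaller ones, so $x_{m+1,l}\le x_{m,l}$.

*Requests.* Each segment of file $l$ is requested in $C$ with probability

$$\pi_{m,l}=1-(1-p_l)^{4^m}\ge(1-1/e)\min\{1,4^mp_l\},$$

independently of the library and the caches. Order the segments by file and then by round. Apply the chain rule to $W(C)$, and condition each term on all earlier segments, requested or not. This gives

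$$H\big(W(C)\mid B_C,\mathbf d\big)\ge\sum_l\pi_{m,l}H(W_l\mid B_C,W_{<l}). \tag{4}$$

For $C=V$, no information about the library enters from outside, so the left side is $o(JF)$ by Fano's inequality. Hence $x_{M,l}=0$ for all $l$.

*Memory.* We have $f_0(0)\le L_C$ and $f_m(l-1)-f_m(l)=4^{-m}(1-x_{m,l})$. Also $f_{m+1}\le f_m$, because each square is the union of four smaller ones. For any integers $0=y_{-1}\le y_0\le\dots\le y_M=L$, telescoping gives

$$L_C\ge\sum_{m=0}^M4^{-m}\sum_{y_{m-1}<l\le y_m}(1-x_{m,l})\ge\frac34\sum_{m<M}4^{-m}G_m(y_m)+\frac Ln, \tag{5}$$

where $G_m(y)=y-\frac43\sum_{l\le y}x_{m,l}$.

*The profile.* For $m<M$, let $y_m$ be the largest maximizer of $G_m$ on $\{0,\dots,L\}$, and put $s_m=G_m(y_m)\in[0,L]$. The difference $G_{m+1}-G_m$ is nonnegative and nondecreasing, so both $y_m$ and $s_m$ are nondecreasing in $m$. By (5), $\mathbf s$ satisfies (1).

Maximality gives $\sum_{l\le y}x_{m,l}\ge\frac34(y-s_m)^+$ for every $y$. The weights $w_l=\min\{p_l,4^{-m}\}$ are nonincreasing. With $w_{L+1}=0$, summation by parts gives

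$$\sum_lw_lx_{m,l}\ge\frac34\sum_{y=1}^L(w_y-w_{y+1})(y-s_m)^+=\frac34e_m(s_m).$$

Insert this in (4), and use $\frac34(1-1/e)>\frac13$. ∎

### B. Splitting the Channel

Transmitters that know the channel can exploit rare slots in which phases align. We separate those slots first.

**Lemma 3.** *In each slot the channel matrix can be written as $\mathbf H'+\mathbf H''$, with $\mathbf H'=\sum_{k\ge0}\mathbf H'_k$, so that:*

1. *$\mathbf H'_k$ is supported on pairs with $2^k\le\|i-u\|_\infty<2^{k+1}$, and its operator norm is always at most $K2^{-k\gamma}$.*
2. *The numbers $\kappa_{i,u}=(\mathbb E|h''_{i,u}|^2)^{1/2}$ satisfy $\sum_i\kappa_{i,u}r_{i,u}\le K$ for every $u$.*

*Proof.* Keep the entries in the $k$-th distance range, and divide the matrix into blocks indexed by pairs of level-$k$ clusters. The nonzero blocks lie on at most 25 block diagonals. Each block is $4^k\times4^k$, with independent centered entries of modulus at most $2^{-k\alpha/2}$.

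A real $N\times N$ matrix with independent centered entries bounded by $a$ has norm at most $K_0a\sqrt N$ with probability at least $1-2e^{-N}$, where $K_0$ is absolute [21, Thm. 4.4.5]. Apply this to the real and imaginary parts. A block has norm above $2K_02^{-k\gamma}$ with probability at most $4e^{-4^k}$. Put such blocks in $\mathbf H''$ and the others in $\mathbf H'_k$. Then the first claim holds. Also $\kappa_{i,u}\le2e^{-4^k/2}$, which gives the second. ∎

Write $Y=Y'+Y''$, where $Y'=\mathbf H'X+Z'$ and $Y''=\mathbf H''X+Z''$ have independent $\mathcal{CN}(0,1/2)$ noises. In the converses, receivers are given both outputs. Mutual information is now in nats; the change of units is absorbed in $K$.

Let $A\subset V$. Let $\mathcal F$ be any information that determines $\mathbf H$ and $X_A[t]$, with $(\mathcal F,X[t])$ independent of $Z''[t]$. The Gaussian entropy bound gives

$$I(X[t];Y''_A[t]\mid\mathcal F)\le\sum_{i\in A}\mathbb E\ln\Big(1+2\,\mathbb E\Big[\big|\sum_{u\notin A}h''_{i,u}X_u[t]\big|^2\,\Big|\,\mathbf H\Big]\Big).$$

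Use $\ln(1+x)\le\sqrt x$, then the Minkowski and Cauchy-Schwarz inequalities. The right side is at most $\sqrt2\sum_{i\in A,u\notin A}\kappa_{i,u}(\mathbb E|X_u[t]|^2)^{1/2}$. Summed over all slots, the information carried by $Y''_A$ is therefore at most

$$T\sqrt{2P}\sum_{i\in A,\,u\notin A}\kappa_{i,u}. \tag{6}$$

### C. Proof of Theorem 5

We use the I-MMSE identity [22]. If a complex random vector $S$ has finite second moment and $\tilde Z\sim\mathcal{CN}(0,\mathbf I)$ is independent of it, then

$$I(S;\sqrt s\,S+\tilde Z)=\int_0^s\mathbb E\big\|S-\mathbb E[S\mid\sqrt\sigma S+\tilde Z]\big\|^2d\sigma . \tag{7}$$

Conditioning on messages for more distant receivers is familiar from the Gaussian broadcast converse; see [23] for its MMSE form. Here that idea is applied to nested cuts in a relay network.

A message from $u$ to $v$ has *class* $m$ if $2^m\le\|u-v\|_\infty<2^{m+1}$. Let $U_m$ collect the class-$m$ messages, and let $\lambda(m)$ be their total rate. It suffices to show that $\sum_m4^{m\gamma}\lambda(m)\le Kn$.

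**Step 1: One cut.** Let $Q$ be a $2^m\times2^m$ square of $\mathbb Z^2$, and put $\bar Q=V\setminus Q$. For a slot $t$, let $\mathcal F_Q$ consist of:

- the fading sequence $\mathbf H$;
- all messages whose source is in $\bar Q$;
- the outputs $Y'_{\bar Q},Y''_{\bar Q}$ before slot $t$.

This information determines $X_{\bar Q}[t]$. Every class-$m$ message with source in $Q$ has its destination in $\bar Q$. If $\lambda(Q)$ is the total rate of these messages, Fano's inequality and (6) give

$$T\lambda(Q)-o(T)\le K\sum_tI\big(U_m;Y'_{\bar Q}[t]\mid\mathcal F_Q,U_{>m}\big)+KT\sum_{u\in Q,\,i\in\bar Q}\kappa_{i,u}. \tag{8}$$

For $\sigma\in[0,2]$, introduce auxiliary observations $\tilde Y=\sqrt\sigma\,\mathbf H'X[t]+\tilde Z$. The fresh noise $\tilde Z$ is the same for all squares. Put $\mathcal G_Q=(\mathcal F_Q,\tilde Y_{\bar Q})$, and note that this information decreases as $Q$ grows. For $u\in Q\cap V$, define

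$$D^Q_u=\mathbb E\big[X_u[t]\mid\mathcal G_Q,U_{\ge m}\big]-\mathbb E\big[X_u[t]\mid\mathcal G_Q,U_{>m}\big].$$

With $S=(\mathbf H'X[t])_{\bar Q}$, the mutual information in (8) equals

$$I(S;Y'_{\bar Q}[t]\mid\mathcal F_Q,U_{>m})-I(S;Y'_{\bar Q}[t]\mid\mathcal F_Q,U_{\ge m}).$$

Apply (7) conditionally to both terms, with $s=2$. The difference of the two mean-square errors is the mean-square difference of the two estimates. The inputs of $\bar Q$ are known in both and cancel. Hence

$$I\big(U_m;Y'_{\bar Q}[t]\mid\mathcal F_Q,U_{>m}\big)=\int_0^2\mathbb E\big\|\mathbf H'_{\bar Q,Q}D^Q\big\|^2d\sigma . \tag{9}$$

**Step 2: Bounding the channel gain.** Let $\delta_u(Q)\in[1,2^m]$ be the $\ell_\infty$ distance from $u$ to $\mathbb Z^2\setminus Q$. Fix $\beta=\gamma+1/2\in(2\gamma,1)$, and put

$$\|D\|_Q^2=\sum_{u\in Q\cap V}\big(2^m/\delta_u(Q)\big)^\beta|D_u|^2 .$$

The matrix $(\mathbf H'_k)_{\bar Q,Q}$ acts only on coordinates with $\delta_u(Q)<2^{k+1}$. Lemma 3 and (3), with $\eta=\beta/2$, give

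$$\|\mathbf H'_{\bar Q,Q}D\|\le K\sum_k2^{-k\gamma}\min\{1,2^{(k+1-m)\beta/2}\}\,\|D\|_Q\le K2^{-m\gamma}\|D\|_Q . \tag{10}$$

**Step 3: All cuts at one scale.** Each node lies in exactly $4^m$ squares of side $2^m$. Sum (8) over all such squares that meet $V$, use (9) and (10), and multiply by $4^{m\gamma-m}$. This yields

$$4^{m\gamma}T\lambda(m)-o(T)\le K\sum_{t,u}\int_0^2a_m(u,t,\sigma)\,d\sigma+KT\sum_{i,u}\kappa_{i,u}4^{m\gamma}\min\{1,2r_{i,u}2^{-m}\}, \tag{11}$$

where

$$a_m(u,t,\sigma)=4^{-m}\sum_{Q\ni u}\big(2^m/\delta_u(Q)\big)^\beta\,\mathbb E|D_u^Q|^2 .$$

By (3) and Lemma 3, the last term of (11) sums over $m$ to at most $KTn$.

**Step 4: Different scales are orthogonal.** Fix $u,t,\sigma$. Let $\xi$ be uniform on $[0,1)^2$, and define

$$Q_m(\xi)=\mathbb Z^2\cap\big(u+2^m([0,1)^2-\xi)\big).$$

These squares have three properties.

- Each $Q_m(\xi)$ is uniform among the squares of side $2^m$ that contain $u$.
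- They are nested: $Q_m(\xi)\subset Q_{m+1}(\xi)$.
- We have $\delta_u(Q_m(\xi))\ge2^m\Delta(\xi)$, where $\Delta(\xi)=\min\{\xi_1,1-\xi_1,\xi_2,1-\xi_2\}$.

For fixed $\xi$, nesting gives the inclusions of generated $\sigma$-fields

$$(\mathcal G_{Q_{m+1}},U_{\ge m+1})\subset(\mathcal G_{Q_m},U_{>m})\subset(\mathcal G_{Q_m},U_{\ge m}).$$

Thus the variables $D_u^{Q_m(\xi)}$, for $0\le m<M$, are disjoint increments of a single martingale of conditional expectations of $X_u[t]$. They are orthogonal, so

$$\sum_m\mathbb E\big|D_u^{Q_m(\xi)}\big|^2\le\mathbb E|X_u[t]|^2 .$$

Since $\Pr(\Delta<\epsilon)\le4\epsilon$ and $\beta<1$, the mean of $\Delta^{-\beta}$ is finite. Averaging over $\xi$ gives

$$\sum_ma_m(u,t,\sigma)\le\mathbb E[\Delta^{-\beta}]\;\mathbb E|X_u[t]|^2\le K\,\mathbb E|X_u[t]|^2 .$$

Sum (11) over $m$, use the power constraint, divide by $T$, and let $T\to\infty$. ∎

### D. Proof of Theorem 3

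Achievability is Theorem 1. For the converse, take layered schemes of throughput $R$, and let $\mathbf s$ be the profile from Lemma 2. A square $C$ decodes $W(C)$ from $B_C$, $\mathbf d$ and the bits on the links entering it. Fano's inequality gives

$$H(W(C)\mid B_C,\mathbf d)\le T\sum_{u\notin C,\,v\in C}\lambda_{u,v}+o(JF).$$

At most $4^m\min\{1,2r_{u,v}2^{-m}\}$ members of $\mathcal S_m$ contain $v$ but not $u$. Average over $\mathcal S_m$, multiply by $4^{m\gamma-m}$, and sum over $m$. Lemma 2, (3) and Theorem 5 give

$$R\,\Phi\le R\sum_{m<M}4^{m\gamma}e_m(s_m)\le\frac Kn\sup_{\lambda\in\Lambda}\sum_{u\neq v}\lambda_{u,v}r_{u,v}^{2\gamma}\le K .\qquad ∎$$

### E. Proof of Theorem 4

Only $R^\star\le K/\Psi$ remains. Take arbitrary schemes of throughput $R$, with the profile $\mathbf s$ from Lemma 2, and fix $m<M$.

The inputs of $C\in\mathcal S_m$ are determined by $B_C$, $\mathbf d$, $\mathbf H$ and its past outputs. Fano's inequality, the Gaussian entropy bound for $Y'$, and (6) give

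$$H(W(C)\mid B_C,\mathbf d)-o(JF)\le K\sum_t\mathbb E\big\|\mathbf H'_{C,V\setminus C}X_{V\setminus C}[t]\big\|^2+KT\sum_{i\in C,\,u\notin C}\kappa_{i,u}. \tag{12}$$

The family $\mathcal S_m$ splits into $4^m$ partitions of $V$. Let $\mathcal P$ be one of them, chosen uniformly. For a matrix $\mathbf A$, let $\mathbf A^{\mathcal P}$ be obtained by deleting the entries within cells of $\mathcal P$. Then $\|\mathbf A^{\mathcal P}\|\le2\|\mathbf A\|$.

The matrix $(\mathbf H'_k)^{\mathcal P}$ acts only on nodes at $\ell_\infty$ distance less than $2^{k+1}$ from another cell. A given node has this property with probability at most $\min\{1,2^{k+3-m}\}$. For every vector $x$, Minkowski's inequality and (3), with $\eta=1/2$, give

$$\Big(\mathbb E_{\mathcal P}\big\|(\mathbf H')^{\mathcal P}x\big\|^2\Big)^{1/2}\le K\sum_k2^{-k\gamma}\min\{1,2^{(k+3-m)/2}\}\,\|x\|\le K2^{-m\gamma}\|x\| .$$

The inputs do not depend on $\mathcal P$, and their total energy is at most $nPT$. Hence the first term on the right of (12), averaged over $\mathcal S_m$, is at most $KT4^m4^{-m\gamma}$. By Lemma 3, the average of the second is at most $KT4^m2^{-m}\le KT4^m4^{-m\gamma}$.

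Lemma 2 now gives $R\,4^{m\gamma}e_m(s_m)\le K$ for every $m<M$, with the same profile. Therefore $R\Psi\le K$. ∎

**Remark 2.** The average over squares cannot be replaced by a single square. Let a central square contain $N\le n^{2-\alpha/2}$ nodes. Let the nodes at distance of order $\sqrt n$ from it send $X_u=\sqrt{P/N}\sum_ie^{-\sqrt{-1}\theta_{i,u}}S_i$, with an independent unit-power stream $S_i$ for each node $i$ of the square. Each such node then has SINR $\Omega(n^{2-\alpha/2}/N)$, so the cut has capacity $\Omega(N)$.

The single-square bound $N^{2-\alpha/2}n^\epsilon$ in Lemma 4 of the arXiv version of [1] allows channel-dependent inputs, and thus fails when $N$ is a small power of $n$. In the range of Corollary 2, our results confirm the exponents stated in [1] nonetheless. The network cannot beamform to all squares at once.

## VII. Conclusion

For $2<\alpha<3$ and every popularity distribution, uncoded hierarchical placement with hierarchical cooperation is optimal within a constant factor among layered schemes. Among all schemes it is optimal within $O(\log n)$, and within a constant for all Zipf exponents except $\alpha/2$.

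It remains open whether $R^\star\asymp1/\Phi$ always holds. Distant clusters store the popular files and could use them as side information in the physical layer. The proof of Theorem 5, which needs messages unknown outside the cut, does not cover that possibility.

## Appendix

### A. Proof of Lemma 1

Fix an integer $m_0\ge3$, to be chosen below. For $m<m_0$, use direct transmissions with time division, in all clusters simultaneously. The interference is bounded because $\alpha>2$, so $T_m$ is bounded in terms of $m_0$. Also $T_0=0$.

Now let $m\ge m_0$. Call the level-$(m-m_0)$ clusters *blocks*; each has $N=4^{m-m_0}$ nodes. Two blocks are *apart* if they are distinct and share no side or corner. A *transfer* from block $S$ to block $S'$ delivers $4^{-m}b$ bits from each node of $S$ to each node of $S'$. An exchange consists of one transfer for each ordered pair of blocks in a cluster.

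**Reduction to blocks that are apart.** Suppose $S$ and $S'$ are not apart. Shift $S$ cyclically by half the width of the cluster to obtain a block $S^*$, which is apart from both. Label the nodes of each block by $\mathbb Z_N$, and relay the message from $x\in S$ to $y\in S'$ through $x+y\in S^*$. This replaces the transfer by two transfers between blocks that are apart.

The exchange now consists of two successive batches of such transfers. Each block is the receiver in at most $4^{m_0}+18\le2\cdot4^{m_0}$ of them.

**One transfer.** Let $\ell$ be the least distance between $S$ and $S'$. Then $\sqrt N\le\ell\le2^{m+1}$, and all distances between the two blocks lie in $[\ell,4\ell]$. Color the level-$m$ clusters with four colors by the parities of their coordinates. Clusters of one color perform corresponding transfers simultaneously.

For each $v\in S'$ in turn, the nodes of $S$ send their messages for $v$, using independent random Gaussian codebooks of power $P_0=\ell^\alpha/N$. A node of $S'$ receives power at most $1$ from $S$. From the other active clusters it receives at most

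$$\ell^\alpha\sum_{j\ge1}8j\big((2j-1)2^m\big)^{-\alpha}\le K_1 .$$

Each node $i\in S'$ quantizes the real and imaginary parts of its samples with unit step and subtractive dither. The result is $\hat Y_i=Y_i+E_i$, where the errors are independent of each other and of the inputs and channel, and have variance $1/6$ [24]. The quantizer indices are i.i.d. over time with bounded second moment. Thus $K_2$ bits per sample describe them with vanishing error probability.

These bits are forwarded to $v$. For each $u\in S$, node $v$ computes

$$N^{-1/2}\sum_{i\in S'}e^{-\sqrt{-1}\theta_{i,u}}\hat Y_i=g_uX_u+\nu_u,\qquad g_u=N^{-1/2}\sum_{i\in S'}r_{i,u}^{-\alpha/2}.$$

Here $g_u^2P_0\ge4^{-\alpha}$. The term $\nu_u$ is independent of $X_u$. Its variance is at most $K_1+3$, since the independent phases remove all cross terms. Gaussian noise is the worst additive noise of a given variance for Gaussian inputs, so every $u$ is decodable at a rate $c_1>0$. The constants $K_1,K_2,c_1$ do not depend on $m$ or $m_0$.

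**Accounting.** A transfer occupies $N4^{-m}b/c_1=4^{-m_0}b/c_1$ slots. Each sender spends energy

$$P_0\,4^{-m_0}b/c_1\le2^\alpha4^{m\gamma}b/c_1 .$$

There are at most $2\cdot16^{m_0}$ transfers per cluster. After adding idle slots to meet the power constraint, all long-range transmissions take at most $K(m_0)4^{m\gamma}b$ slots.

Forwarding the quantized samples of one transfer is an exchange of size $K_24^{-m_0}b/c_1$ within the receiving block. All the forwarding for one batch therefore fits in a single level-$(m-m_0)$ exchange of size $2K_2b/c_1$. Hence

$$T_m\le K(m_0)\,4^{m\gamma}+\frac{4K_2}{c_1}\,T_{m-m_0}.$$

Choose $m_0$ so that $(4K_2/c_1)4^{-m_0\gamma}\le1/2$. Induction gives $T_m\le K4^{m\gamma}$. ∎

### B. Proof of Theorem 2

Put $\rho=2/\alpha=1/(1+\gamma)$, so that $\rho\gamma=1-\rho$. A profile corresponds to a nondecreasing level function $m(z)\in\{0,\dots,M\}$ with $\int_0^L4^{-m(z)}dz\le L_C$. The sum in (2) equals

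$$\int_0^L\sum_{i<m(z)}4^{i\gamma}\min\{p(z),4^{-i}\}\,dz . \tag{13}$$

*Upper bound on $\Phi$.* Write $Z_0=Z(L_C/4,L)$. Set $m(z)=0$ for $z\le L_C/4$. For larger $z$, let $m(z)$ be the least $m\ge0$ with

$$4^{-m}\le\max\{1/n,\;L_Cp(z)^\rho/(4Z_0)\}.$$

The memory used is at most $L_C/4+L/n+L_C/4\le L_C$. Whenever $m(z)\ge1$, we have $4^{m(z)}\le16Z_0/(L_Cp(z)^\rho)$. So (13) is at most

$$K(Z_0/L_C)^\gamma\int_{L_C/4}^Lp(z)^{1-\rho\gamma}dz=KL_C^{-\gamma}Z_0^{1+\gamma}.$$

*Lower bound on $\Phi$.* For any profile, put $q(z)=\max\{4^{-m(z)},p(z)\}$. Then $\int_0^L q\le L_C+1\le2L_C$. For $z>L_C$ we have $m(z)\ge1$, because $s_0\le L_C$. Take the largest $i<m(z)$ with $4^{-i}\ge p(z)$. Then $4^{-i-1}\le q(z)$, so the integrand of (13) is at least $p(z)(4q(z))^{-\gamma}$. Hölder's inequality gives

$$Z(L_C,L)\le\Big(\int_{L_C}^Lp\,q^{-\gamma}\Big)^{\rho}(2L_C)^{1-\rho},$$

and the claim follows.

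*Lower bound on $\Psi$.* Given $L_C\le x<L$, choose $m$ with $4^mL_C\le x<4^{m+1}L_C$. Then $0\le m<M$. Every profile has $s_m\le4^mL_C\le x$. For $z\ge x$, we have $p(z)\le1/z\le4^{-m}$. Therefore

$$\Psi\ge\Big(\frac x{4L_C}\Big)^\gamma\int_x^Lp(z)\,dz\ge(4L_C)^{-\gamma}Z(x,2x)^{1+\gamma},$$

where the last step is Hölder's inequality on an interval of length at most $x$. ∎
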